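\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Graphs with the maximum number of induced subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every graph $H$ with an edge, the maximum number of induced subdivisions of $H$ in an $n$-vertex graph is shown to be $(\gamma+o(1))n^{a(H)}3^{n/3}$, where $a(H)$ is an explicit integer and $\gamma>0$ depends only on $H$ and on $n$ modulo 3. The extremal graphs are shown to be unions of boundedly many braids, apart from boundedly many vertices. This answers a question of Morrison and Scott up to the value of $\gamma$, and shows that extremal graphs need not be blow-ups of subdivisions of $H$. For large $n$, the unique graph with the most induced paths is also found.
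\end{abstract}

\section{Introduction}

Chv\'atal and Tuza asked in the 1980s how many induced cycles a graph on $n$ vertices can have. Morrison and Scott \cite{MS} found the exact answer for large $n$. It has order $3^{n/3}$, and the unique extremal graph is a blow-up of a cycle. Cycles are the subdivisions of a triangle, and the closing section of \cite{MS} poses the general problem:

\begin{question}[Morrison--Scott, 2017 \cite{MS}]\label{qu:main}
For a fixed graph $H$, how many induced subdivisions of $H$ can an $n$-vertex graph contain, and which graphs are extremal? For large $n$, is an extremal graph always a blow-up of a subdivision of $H$?
\end{question}

Write $\sigma_H(n)$ for this maximum, and assume throughout that $H$ has an edge. Theorem \ref{th:main} below shows that
\[\sigma_H(n)=\Theta\big(n^{a(H)}3^{n/3}\big),\]
where $a(H)$ is defined in Section \ref{se:notation}, and describes the structure of the extremal graphs. For example, $a(H)=\lfloor k/2\rfloor$ for a tree with $k$ leaves, and $a(K_4)=1$. Theorem \ref{th:limit} shows that the leading constant exists in each residue class modulo 3. By Corollary \ref{co:trees}, the last part of Question \ref{qu:main} has a negative answer for every tree. Theorem \ref{th:paths} solves the case of induced paths ($H=K_2$) exactly for large $n$.

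The closest earlier results are in \cite{MS}. That paper also treats odd and even induced cycles, and finds the graphs with the most induced paths between two given vertices. The upper bound $3^{n/3}$ for such paths is folklore; a proof was given by Telle and Villanger \cite{TV}. It easily gives $\sigma_H(n)\le n^{O(1)}3^{n/3}$, but does not identify the power of $n$. Counting induced cycles or paths of one fixed length is a different problem, which goes back to Pippenger and Golumbic \cite{PG}; see \cite{KNV} and the recent preprints \cite{LC,LPC}.

The main tool here is Theorem \ref{th:stab}: a graph with at least $e^{-D}3^{n/3}$ induced paths between two vertices becomes a union of braids after $O(D)$ vertices are deleted. Morrison and Scott proved a stability theorem for graphs whose number of induced cycles is within a fixed constant factor of the maximum. To find the power of $n$, it is essential that $D$ may grow with $n$.

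Bounding a number of paths by a product of sizes of disjoint neighbourhoods is a known technique; see \cite{PG} for induced cycles and \cite{AGT} for cycles in triangle-free graphs. The tree of induced paths used below appears in \cite{TV,MS}, and weighting paths by a random process is as in \cite{KNV}. The idea of finding braids where every short path has exactly three continuations is due to Morrison and Scott \cite{MS}.

\section{Notation and the exponent $a(H)$}\label{se:notation}

All graphs are finite and simple. The neighbourhood of a vertex $x$ is $N(x)$. A \emph{copy} in $G$ is a set $S\subseteq V(G)$ for which the induced subgraph $G[S]$ is a subdivision of $H$. An $n$-vertex graph is \emph{extremal} if it has $\sigma_H(n)$ copies. The letters $c$ and $C$ denote positive constants that may change from line to line. These, and the constants in $O(\cdot)$, are absolute in Section \ref{se:prelim} and may depend on $H$ afterwards.

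Following \cite{MS}, a \emph{braid} is a graph whose vertices are partitioned into non-empty \emph{clusters} $B_1,\dots,B_m$, $m\ge1$, so that vertices in different clusters are adjacent iff the clusters are consecutive. Edges inside clusters are arbitrary. The \emph{end clusters} are $B_1$ and $B_m$. A \emph{3-braid} is a braid whose clusters all have size 3. A \emph{cyclic braid} is defined in the same way, with indices modulo $m$.

Let $F$ be a graph, and let $K\subseteq V(F)$ induce a braid with clusters $U_1,\dots,U_r$, each of size at most 3. Call $K$
\begin{itemize}
\item a \emph{knot of weight 1} if $|U_1|=1$ and exactly one edge of $F$ leaves $K$, this edge starting in $U_1$;
\item a \emph{knot of weight 2} if $|U_1|=|U_r|=1$, some $|U_i|>1$, and exactly two edges of $F$ leave $K$, one from $U_1$ and one from $U_r$.
\end{itemize}
Every knot contains a vertex whose degree in $F$ is not 2. For weight 1 this follows by parity. For weight 2, the vertex preceding the first cluster of size greater than 1 has degree at least 3. So the total weight of a family of disjoint knots in a subdivision of $H$ is at most $2|V(H)|$. Let $w(H)$ be the largest such total, over all subdivisions, and put
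\[a=a(H)=\lfloor w(H)/2\rfloor .\]

If $H$ is a cycle there are no knots, so $a=0$. The same holds if $H$ has minimum degree at least 9, since vertices in knots have degree at most 8. Suppose that $H$ is a forest with $k$ leaves. Knots of weight 2 contain 4-cycles, so they do not occur. Each knot of weight 1 contains a leaf, and each leaf is such a knot. Hence $a=\lfloor k/2\rfloor$. If $H$ is $K_4$ or $K_{2,3}$, then a knot must contain all vertices of degree 3, and a suitable subdivision has a knot of weight 2 with cluster sizes $1,2,1$. Hence $a=1$.

\section{Preliminaries}\label{se:prelim}

For $n\ge2$, let $g(n)$ be $3^{n/3}$, $4\cdot3^{(n-4)/3}$ or $2\cdot 3^{(n-2)/3}$ according as $n\equiv0,1$ or $2\pmod 3$. The following result is needed only for Theorem \ref{th:paths}.

\begin{theorem}[Morrison--Scott {\cite[Theorem 2.1]{MS}}]\label{th:MS}
A graph on $n+2\ge4$ vertices has at most $g(n)$ induced paths between distinct vertices $s$ and $t$. If equality holds, then the graph is a braid with end clusters $\{s\}$ and $\{t\}$. Its other clusters have size 3, except for one of size 2 when $n\equiv2\pmod3$, and one of size 4 or two of size 2 when $n\equiv1\pmod 3$.
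\end{theorem}

Let $Q=v_0\dots v_i$ be an induced path in an $n$-vertex graph $G$. A \emph{child} of $Q$ is a vertex $x$ such that $v_0\dots v_ix$ is an induced path. Different initial segments of $Q$ have disjoint sets of children. Call $Q$ \emph{regular} if $Q$, and every induced path obtained by appending at most five vertices to $Q$, has exactly three children.

For an induced path $P=v_0\dots v_m$, let $r(P)$ be the number of $i<m$ for which $v_0\dots v_i$ is not regular, and put
\[z(P)=n-3\,\big|\{i<m: v_0\dots v_i\text{ has exactly three children}\}\big|\ \ge 0 .\]

\begin{lemma}\label{le:walk}
Let $s\ne t$ be vertices of $G$. There are at most $3^{n/3}$ induced paths $P$ from $s$ to $t$. For $\rho\ge1$, at most $Ce^{-c\rho}3^{n/3}$ of them have $z(P)\ge\rho$ or $r(P)\ge\rho$.
\end{lemma}

\noindent{\bf Proof:} Grow a random induced path from $s$. If the current path has $d$ children, append each one with probability $1/3$ when $d=3$, and with probability $0.7^d$ when $d\ne3$. With the remaining probability, stop. Since $d\cdot0.7^d\le0.98$ for $d\neq3$, the stopping probability is then at least $0.02$.

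The process reaches at most one $s$--$t$ path. Since the sets of children along $P$ are disjoint, it reaches a given $P$ with probability at least
\[3^{-(n-z(P))/3}\,0.7^{z(P)}=3^{-n/3}\,1.029^{z(P)/3}.\]
This proves the first assertion and the bound concerning $z(P)$.

From a path that is not regular, the process stops before appending six more vertices with probability at least $\eta=0.02\cdot3^{-5}$. Apply this to the 1st, 7th, 13th, \dots\ non-regular path visited. The probability of visiting at least $\rho$ such paths is at most $(1-\eta)^{\lfloor(\rho-1)/6\rfloor}$, which gives the bound concerning $r(P)$.
\qed\bigskip

\begin{theorem}\label{th:stab}
Let $D\ge1$, and let $G$ be an $n$-vertex graph with at least $e^{-D}3^{n/3}$ induced paths between two distinct vertices $s$ and $t$. Then there is a set $X$ of $O(D)$ vertices such that $G-X$ is a disjoint union of $O(D)$ 3-braids.
\end{theorem}

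\noindent{\bf Proof:} Apply Lemma \ref{le:walk} from both $s$ and $t$. This gives an induced $s$--$t$ path $P=v_0\dots v_m$ for which $z(P)$, $r(P)$ and $r(v_m\dots v_0)$ are all $O(D)$. In particular, $n\le 3m+O(D)$.

Let $f(x)$ and $\ell(x)$ be the first and last index of a neighbour of $x$ on $P$. As exceptions, set $f(v_0)=-1$ and $\ell(v_m)=m+1$, so that $f(v_i)=i-1$ and $\ell(v_i)=i+1$ for all $i$. If $x$ has no neighbour on $P$, set $f(x)=\infty$ and $\ell(x)=-\infty$. Put
\[A_i=\{x:f(x)=i\},\qquad A_i'=\{x:\ell(x)=i\},\]
\[N^+(x)=\{y\in N(x):f(y)>f(x)\}.\]
Thus $A_i$ and $A'_i$ are the sets of children of $v_0\dots v_i$ and $v_m\dots v_i$. Call $i\in\{1,\dots,m-1\}$ \emph{good} if both these paths are regular; then $|A_i|=|A_i'|=3$. Let $V_0$ be the set of $x$ for which $f(x)+j$ and $\ell(x)+j$ are good for $j=0,1,2,3$. All but $O(D)$ indices are good, so $V_0$ contains all but $O(D)$ vertices.

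The proof rests on the following count.
\begin{quote}
$(*)$ Let $x\in V_0$ and $0\le k\le4$. Let $xy_1\dots y_k$ be an induced path with $f(y_j)>f(x)$ for all $j$. Then $N(x)\cup N(y_1)\cup\dots\cup N(y_k)$ contains exactly $3(k+1)$ vertices $u$ with $f(u)>f(x)$.
\end{quote}
Indeed, these vertices $u$ are the children of the $k+1$ induced paths $v_0\dots v_{f(x)}xy_1\dots y_j$, $0\le j\le k$. In particular, $|N^+(x)|=3$ for $x\in V_0$.
\medskip

\noindent Claim 1: Each vertex $y$ lies in $N^+(x)$ for at most eight $x\in V_0$.

\noindent Proof of Claim 1: Among such vertices choose $x$ with $f(x)$ least. At most three of them lie in $A_{f(x)}$. The others, together with $y$, are among the six vertices counted by $(*)$ for the path $xy$. This proves Claim 1.
\medskip

Hence $V_1=\{x\in V_0:N^+(x)\subseteq V_0\}$ contains all but $O(D)$ vertices.
\medskip

\noindent Claim 2: If $x\in V_1$, then $\ell(x)\ge f(x)+2$, and $f(y)\le\ell(x)$ for all $y\in N^+(x)$.

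\noindent Proof of Claim 2: Choose $y\in N^+(x)$ with $j=f(y)$ largest. If $j=f(x)+1$, then $N^+(x)=A_j$ contains $v_{j+1}$, and both assertions follow. Suppose that $j\ge f(x)+2$. The triples $N^+(x)$ and $N^+(y)$ are disjoint, so they are the six vertices counted by $(*)$ for $xy$. One of those six is $v_j$, and $v_j\notin N^+(y)$. So $v_j\in N(x)$ and $\ell(x)\ge j$. This proves Claim 2.
\medskip

Call $x\in V_1$ \emph{long} if $\ell(x)\ge f(x)+3$. No vertex of $P$ is long.
\medskip

\noindent Claim 3: If $x$ is long, $l=\ell(x)$ and $A'_{l+1}\subseteq V_1$, then some $x'\in A'_{l+1}$ has $f(x')\le f(x)$.

\noindent Proof of Claim 3: If not, then the nine vertices counted by $(*)$ for $xv_lv_{l+1}$ include $v_{l-1}$ and all of $A_l$, $A_{l+1}$ and $A'_{l+1}$. By Claim 2, $f\le l-1$ on $A'_{l+1}$. So these are ten distinct vertices, a contradiction.
\medskip

\noindent Claim 4: If $x_0$ is long and $l=\ell(x_0)$, then $A'_{l+1}\cup A'_{l+2}\cup A'_{l+3}\not\subseteq V_1$.

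\noindent Proof of Claim 4: Otherwise, three uses of Claim 3 give long vertices $x_j\in A'_{l+j}$ with
\[f(x_3)\le f(x_2)\le f(x_1)\le f(x_0)\le l-3.\]
For good $i$, only two vertices of $A_i$ lie off $P$. Hence $f(x_3)<f(x_1)$.

Let $p\ge l$ be least with $v_p\in N(x_3)$. Apply $(*)$ to $x_3v_pv_{p-1}\dots v_l$, for which $k=p-l+1\le4$. The vertices counted include the $3k$ vertices of $A_l\cup\dots\cup A_p$, and also $v_l$, $v_{l-1}$ and $x_0$. They further include $x_1$ if $p>l$, and $v_{l+3}$ if $p=l$. These are $3k+4$ distinct vertices, a contradiction.
\medskip

By Claim 4, there are at most $9|V(G)\setminus V_1|=O(D)$ long vertices. Call a good index $i$ \emph{clean} if $A_i\subseteq V_1$ and $A_i$ has no long vertex. All but $O(D)$ indices are clean. If $i$ is clean, then $\ell(x)=i+2$ for all $x\in A_i$.
\medskip

\noindent Claim 5: If $i$ and $i+1$ are clean, then $N^+(x)=A_{i+1}$ for all $x\in A_i$.

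\noindent Proof of Claim 5: By Claim 2, the six vertices counted by $(*)$ for $xv_{i+2}$ lie in $A_{i+1}\cup A_{i+2}$, and so form this whole set. Suppose that some $y\in A_{i+1}$ is not adjacent to $x$. Then $xv_{i+2}y$ is an induced path, and $(*)$ shows that $y$ has three neighbours $u$ with $f(u)>i+2$. Also $\ell(y)=i+3$, so $v_{i+3}\in N^+(y)$. Thus $|N^+(y)|\ge4$, a contradiction. So $A_{i+1}\subseteq N^+(x)$, and both sets have size 3.
\medskip

Let $I$ be the set of $i$ for which $i$ and $i+1$ are clean, and let $X$ be the complement of $\bigcup_{i\in I}A_i$. Then $|X|=O(D)$, and $I$ consists of $O(D)$ maximal intervals. By Claim 5, each interval gives a 3-braid, and no edges join different braids.
\qed

\section{Counting types of subdivisions}\label{se:counting}

\begin{lemma}\label{le:lower}
For large $n$, $\sigma_H(n)\ge cn^a3^{n/3}$.
\end{lemma}

\noindent{\bf Proof:} If $a=0$, delete an edge $xy$ of $H$ and add a 3-braid on $n-O(1)$ vertices, with its first cluster joined to $x$ and its last to $y$. Any choice of one vertex per cluster gives a copy. Here and below, isolated vertices bring the order up to $n$.

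Let $a\ge1$, and take a subdivision $F$ of $H$ with disjoint knots of total weight $w(H)$. Subdivide twice each edge that leaves a knot, putting the new vertices in no knot. Form $a$ \emph{groups}, each consisting of one knot of weight 2 or two knots of weight 1. List the clusters of a group as
\[U_1,\dots,U_r\qquad\text{or}\qquad U_1,\dots,U_r,\emptyset,U'_{r'},\dots,U'_1,\]
respectively. Exactly two edges leave the group. One goes from the first set in the list to a vertex $x$, and the other from the last set to a vertex $y$.

Enlarge every set in the list to size 3, obtaining a 3-braid that contains the group as an induced subgraph. Concatenate $q$ repetitions of this braid. Replace the group by the resulting 3-braid, with its first cluster joined to $x$ and its last to $y$. Do this for every group, choosing each $q$ of order $n$ so that the graph has $n-O(1)$ vertices.

Now keep all vertices outside these braids. In each braid, take the original group in any one of the $q$ repetitions, and one vertex from each cluster of the other repetitions. The result induces a subdivision of $F$. Different choices give different sets, because each list contains a set whose size is not 1. There are at least $cn^a3^{n/3}$ choices.
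\qed\bigskip

For the upper bound, let $G$ be any $n$-vertex graph containing a copy. A \emph{root set} of a copy $S$ is a set $R$ consisting of all vertices whose degree in $G[S]$ is not 2, and one vertex from each component of $G[S]$ that is a cycle. Then $|R|\le|V(H)|$, and $G[S\setminus R]$ is a disjoint union of $p\le|E(H)|$ paths. Their ends $s_j,t_j$ (possibly equal) have neighbours in $R$. Call $(R;s_1,t_1,\dots,s_p,t_p)$ a \emph{frame} of $S$. Define $D=D(G)$ so that the largest number of copies with a common frame is
\begin{equation}\label{eq:D}
e^{1-D}3^{n/3}.
\end{equation}

\begin{lemma}\label{le:X}
$D\ge1$, and there is a set $X$ of $O(D)$ vertices such that $G-X$ is a disjoint union of $O(D)$ 3-braids.
\end{lemma}

\noindent{\bf Proof:} If (\ref{eq:D}) equals 1, then $D\ge1$ and $n=O(D)$; take $X=V(G)$. Otherwise, a frame attaining (\ref{eq:D}) has $p\ge1$ and $s_1\ne t_p$. Form $G'$ from $G-R$ by adding the edges $t_js_{j+1}$, $1\le j<p$. For each copy $S$ with this frame, $S\setminus R$ is an induced $s_1$--$t_p$ path in $G'$. So $D\ge1$ by Lemma \ref{le:walk}. Apply Theorem \ref{th:stab} to $G'$, and add to the resulting set both $R$ and every cluster containing some $s_j$ or $t_j$.
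\qed\bigskip

For the rest of this section, fix any $X$ as in Lemma \ref{le:X}; ``cluster'' refers to the braids of $G-X$. The \emph{defect} of a copy $S$ is the number of clusters that are disjoint from $S$ or contain a neighbour of $S\cap X$.

Given a root set $R$ of $S$, call a cluster \emph{plain} if it contains no vertex of $R$, and no vertex of $S$ that has a neighbour in $S\cap X$. Call a cluster \emph{deep} if it is the middle one of five consecutive plain clusters. At most $2|X|+2|E(H)|$ vertices of $S$ have a neighbour in $S\cap X$, so all but $O(D)$ clusters are deep.

\begin{lemma}\label{le:deep}
On any interval of consecutive deep clusters, either $S$ misses every cluster, or $S$ has exactly one vertex in each.
\end{lemma}

\noindent{\bf Proof:} Suppose that $S$ meets a deep cluster $B$, and consider the five plain clusters centred at $B$. The vertices of $S$ in them have degree 2 in $G[S]$. They span no cycle, since that cycle would be a component without a root. So if $S$ meets three consecutive clusters among the five, then it has exactly one vertex in each: degrees force this for the outer two, and two vertices in the middle one would give a 4-cycle.

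The cluster $B$ belongs to such a triple. Otherwise the part of $S$ in $B$, together with at most one adjacent cluster, would induce a 2-regular graph. Hence $S$ has exactly one vertex in $B$ and exactly one in some adjacent cluster. The vertex in $B$ has degree 2, so $S$ also has exactly one vertex in the other adjacent cluster. The lemma follows by moving along the interval.
\qed\bigskip

\begin{lemma}\label{le:frame}
At most $Ce^{-c(D+L)}3^{n/3}$ copies have a given frame and defect $L$.
\end{lemma}

\noindent{\bf Proof:} Choose $T=S\cap X$, in $2^{O(D)}$ ways. The set $T$ must have at most $3L$ neighbours outside $X$. Of these, at most $y=2|X|+2|E(H)|$ lie in $S$, and they can be chosen in at most
\[\sum_{j\le y}\binom{3L}{j}\le30^y\Big(1+\frac1{30}\Big)^{3L}\le e^{O(D)+L/10}\]
ways. The deep clusters are now determined, and form $O(D)$ intervals. Choose the part of $S$ in the other clusters, and choose which intervals $S$ meets. There are $e^{O(D)}$ ways to do so.

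By Lemma \ref{le:deep}, each deep cluster now offers at most three choices. A deep cluster counted in the defect offers at most two: either it is missed, or it contains a neighbour of $T$, which cannot be chosen. There are at least $L-O(D)$ such clusters. So for some constant $C_1\geq 1$, the number of copies is at most
\[e^{C_1D+L/10}(2/3)^L3^{n/3}\le e^{C_1D-L/4}3^{n/3}.\]
Use this bound if $L\ge8C_1D$, and use (\ref{eq:D}) otherwise.
\qed\bigskip

It remains to count frames. Let $S$ have defect $L$. Call a cluster \emph{marked} if it is an end cluster, or if it contains a neighbour of some $x\in X$ that has neighbours in at most $L$ clusters. The marked clusters depend on $S$ only through $L$, and include all clusters containing a neighbour of $S\cap X$. Call a cluster $B$ \emph{unusual} if $|S\cap B|\ne1$.

Take all marked or unusual clusters, together with the clusters adjacent to them in their braids. The maximal intervals so formed are the \emph{windows} of $S$. A window is \emph{free} if it has no marked cluster. Let $Z(S)$ be the set of first clusters of the free windows.

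\begin{lemma}\label{le:windows}
Every copy has at most $a$ free windows. For any $L$ and $Z$, at most $Ce^{-c(D+L)}3^{n/3}$ copies $S$ have defect $L$ and $Z(S)=Z$.
\end{lemma}

\noindent{\bf Proof:} Let $B_i,\dots,B_j$ be a free window. It contains an unusual cluster and sends no edge to $S\cap X$. It contains no end cluster, so $B_{i-1}$ and $B_{j+1}$ exist. By maximality, none of $B_{i-1},B_i,B_j,B_{j+1}$ is unusual. If $S$ meets every cluster of the window, then the part of $S$ in the window is a knot of weight 2 in $G[S]$. If not, the part before the first missed cluster and the part after the last missed cluster are two knots of weight 1. Knots from different windows are disjoint, so there are at most $\lfloor w(H)/2\rfloor=a$ free windows.

Put $M=D+L$. There are $O(M^2)$ marked clusters and, by Lemma \ref{le:deep}, $O(M)$ unusual ones. So the windows contain $O(M^2)$ clusters in all. The vertices of $S$ outside $X$ and outside the windows have degree 2 in $G[S]$, and induce a union of paths. Hence $S$ has a root set $R$ contained in $X$ and the windows.

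Each vertex of $R$ then lies in $X$, or within $O(M^2)$ clusters of a marked cluster or of a member of $Z$. Given $L$ and $Z$, this leaves $O(M^{C})$ choices for $R$. Every vertex of $S$ has degree at most $|X|+3L+8$ in $G$, so there are $O(M^C)$ choices for the whole frame. Apply Lemma \ref{le:frame}, and absorb the power of $M$ by decreasing $c$.
\qed\bigskip

There are $O(n^a)$ sets $Z$ of at most $a$ clusters. Summing over $Z$ and $L$ shows that for every $L_0\ge0$,
\begin{equation}\label{eq:tail}
\big|\{\text{copies of defect at least }L_0\}\big|\le Ce^{-c(D+L_0)}\,n^a3^{n/3}.
\end{equation}

\section{Main theorems}

\begin{theorem}\label{th:main}
For every graph $H$ with an edge, $\sigma_H(n)=\Theta(n^{a(H)}3^{n/3})$. Every extremal graph $G$ has a set $X$ of $O(1)$ vertices such that $G-X$ is a disjoint union of $O(1)$ 3-braids, and only end clusters have neighbours in $X$.
\end{theorem}

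\noindent{\bf Proof:} The first assertion follows from Lemma \ref{le:lower} and from (\ref{eq:tail}) with $L_0=0$. For the second, assume that $n$ is large and put $\sigma=\sigma_H(n)$. The same two bounds give $D(G)=O(1)$. Take $X$ from Lemma \ref{le:X}.

By (\ref{eq:tail}), there is a constant $L_0$ such that fewer than $\sigma/10$ copies have defect at least $L_0$. Every other copy has at least $n/3-O(1)$ vertices. So some vertex $v$ lies in at least $\sigma/4$ copies.

Now use Zykov symmetrization. Suppose that $x\ne v$ lies in $\sigma_x$ copies. Deleting $x$ and adding a twin of $v$ gives a graph with at least $(\sigma-\sigma_x)+(\sigma/4-\sigma_x)$ copies. By extremality, $\sigma_x\ge\sigma/8$. Thus every vertex lies in a copy of defect less than $L_0$, and so every $x\in X$ has neighbours in fewer than $L_0$ clusters. Adding all these clusters to $X$ gives the required set.
\qed\bigskip

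From now on, $n$ is large, $G$ is extremal, and $X$ is as in Theorem \ref{th:main}. Section \ref{se:counting} applies to this $X$, with $D=O(1)$, and the marked clusters are just the end clusters. Note that $G$ has bounded maximum degree.

Put $h=\lfloor\sqrt n\rfloor$. Choose disjoint \emph{blocks}, each of $h$ consecutive clusters, that avoid the first and last $h$ clusters of every braid and cover all but $O(\sqrt n)$ clusters. Call a copy \emph{typical} if it has exactly $a$ free windows, these lie inside $a$ different blocks, and no other window meets a block.

\begin{lemma}\label{le:typical}
All but $o(n^a3^{n/3})$ copies are typical.
\end{lemma}

\noindent{\bf Proof:} Fix $L_0$, and let $S$ be a copy of defect less than $L_0$ that is not typical. Its windows have bounded length, so those that are not free miss the blocks. Hence $|Z(S)|<a$, or $Z(S)$ has two members in one block, or it has a member outside the blocks or within bounded distance of the end of a block. This allows $O(n^{a-1/2})$ sets $Z(S)$, and none if $a=0$. By Lemma \ref{le:windows}, there are $o(n^a3^{n/3})$ such copies. Since $L_0$ is arbitrary, (\ref{eq:tail}) completes the proof.
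\qed\bigskip

\begin{theorem}\label{th:limit}
For every graph $H$ with an edge, $\sigma_H(n)/(n^{a(H)}3^{n/3})$ tends to a positive limit as $n\to\infty$ in each residue class modulo 3.
\end{theorem}

\noindent{\bf Proof:} Call this ratio $\tau(n)$. By Theorem \ref{th:main}, it lies between two positive constants for large $n$. Let $\beta\le n/3$ be the number of clusters in the blocks of $G$. For $N>n$ with $N\equiv n\pmod3$, write
\[(N-n)/3=(q-1)\beta+j,\qquad 0\le j<\beta,\]
so that $q\ge(N-n)/n$. Lengthen the braids by replacing every block with $q$ consecutive repetitions of itself, and inserting $j$ more clusters of size 3 just before the repetitions of one block. The new graph has $N$ vertices.

Let $S$ be typical. For each of the $a$ blocks containing a free window, put the part of $S$ in that block into any one of its $q$ repetitions. For the other blocks use the first repetition. Keep $S$ unchanged outside the blocks. Finally, choose one vertex from each of the remaining $(N-n)/3$ new clusters.

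The clusters on either side of a block boundary are not unusual, so this operation only subdivides edges of $G[S]$. The unusual clusters show which repetitions were used, so $S$ and all the choices can be recovered from the result. Thus each typical copy gives $q^a3^{(N-n)/3}$ copies, with no repeats. By Lemma \ref{le:typical},
\[\tau(N)\ge(\tau(n)-\varepsilon_n)(1-n/N)^a,\]
where $\varepsilon_n\to0$. Let $N\to\infty$ and then $n\to\infty$ within the residue class. This gives $\liminf\tau\ge\limsup\tau$ on that class.
\qed\bigskip

A \emph{blow-up} of a graph $F$ replaces its vertices by disjoint non-empty classes. Two classes are completely joined if the corresponding vertices are adjacent, and have no edges between them otherwise. Arbitrary edges are allowed inside classes.

\begin{corollary}\label{co:trees}
If $H$ is a tree with an edge and $n$ is large, then no extremal graph is a blow-up of a subdivision of $H$.
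\end{corollary}

\noindent{\bf Proof:} Here $a\ge1$. Take a typical copy $S$ and a block containing one of its free windows. A tree has no knot of weight 2, so $S$ misses a cluster of this block. Let $u$ and $u'$ be the vertices of $S$ in the first and last clusters of the block. The $u$--$u'$ path in $G[S]$ avoids the inner clusters of the block. Adding one vertex from each inner cluster gives an induced cycle of length at least $h$.

In a blow-up, an induced cycle of length at least 5 either meets every class at most once or lies within one class. In a blow-up of a tree, only the second case is possible. A vertex in an adjacent class then has degree at least $h$, whereas $G$ has bounded maximum degree.
\qed\bigskip

Let $\Gamma_n$ be the $n$-vertex cyclic braid with $\lceil n/3\rceil$ clusters, each an independent set of size 2 or 3. There are at most two clusters of size 2; when there are two, place them consecutively. Below, paths have at least one edge.

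\begin{theorem}\label{th:paths}
For large $n$, the unique $n$-vertex graph with the most induced paths is $\Gamma_n$. Thus $\sigma_{K_2}(n)=(n/6+O(1))g(n)$, and for large $n$ divisible by 3,
\[\sigma_{K_2}(n)=\frac n6\big(3^{n/3}+27\big).\]
\end{theorem}

\noindent{\bf Proof:} First consider an $n$-vertex cyclic braid whose cluster sizes $b_1,\dots,b_m$ are those of the inner clusters in Theorem \ref{th:MS}, so that $\prod b_i=g(n)$. The number of induced paths with at most one vertex per cluster is
\begin{equation}\label{eq:cyclic}
g(n)\sum_I\prod_{i\in I}\frac1{b_i},
\end{equation}
where $I$, the set of missed clusters, ranges over cyclic intervals of sizes $1,\dots,m-2$. Any other induced path either lies inside a cluster, or consists of two non-adjacent vertices of one cluster and one vertex of an adjacent cluster. There are $O(n)$ of these. The total is $(n/6+O(1))g(n)$, which is therefore a lower bound for $\sigma_{K_2}(n)$.

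Now let $G$ be extremal for $H=K_2$, where $a=1$. For a pair $J=(B,B')$ of consecutive clusters of $G-X$, define $G_J$ as follows. Delete the edges between $B$ and $B'$, add a vertex $s$ joined to $B$, and add a vertex $t$ joined to $B'$. Let $p(J)$ be the number of induced $s$--$t$ paths in $G_J$. By Theorem \ref{th:MS}, $p(J)\le g(n)$.
\medskip

\noindent Claim: $p(J)=g(n)$ for some $J$.

\noindent Proof of Claim: Let $S$ be a typical copy. Since $G[S]$ is connected and has maximum degree at most 2, $S$ misses a single interval of $j\ge1$ clusters in its free window, and has one vertex in each other cluster there. The two vertices next to this gap are the ends of the path. Let $J$ consist of the cluster before the gap and the first missed cluster.

Filling the gap, in any of $3^j$ ways, gives an induced cycle in $G$, and hence an induced $s$--$t$ path in $G_J$. Given $J$ and $j$, this path determines $S$. So the number of typical copies is at most
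\[\sum_Jp(J)\sum_{j\ge1}3^{-j}\le\frac n6\max_Jp(J).\]
By Lemma \ref{le:typical} and the lower bound, some $J$ has $p(J)\ge(1-o(1))g(n)$.

The graph $G_J-(X\cup\{s,t\})$ consists of $O(1)$ 3-braids, attached to the rest only at their end clusters. An induced $s$--$t$ path has root set $\{s,t\}$, so in each braid all clusters but the first three and last three are deep. Classify these paths by their intersection with the $O(1)$ vertices outside these deep intervals, and by which of the intervals they meet. By Lemma \ref{le:deep}, a path has one vertex in each cluster of an interval that it meets, and these vertices may be chosen freely. So the size of each non-empty class is a power of 3. Hence the sum of the base-3 digits of $p(J)$ is $O(1)$.

Write $g(n)=b\cdot3^k$ with $b\in\{1,2,4\}$. For $1\le i\le k$, every integer in $[g(n)-3^{k-i},g(n))$ has at least $i$ base-3 digits equal to 2. Taking $i$ to be a large constant shows that $p(J)=g(n)$ for large $n$. This proves the claim.
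\medskip

By Theorem \ref{th:MS}, $G_J$ is a braid whose second and second-last clusters are $N(s)=B$ and $N(t)=B'$. So $G$ is one of the cyclic braids considered at the start. If $n\not\equiv1\pmod3$, its cluster sizes are those of $\Gamma_n$.

Let $n=3q+1$. In the sum in (\ref{eq:cyclic}), write $1/b_i=(1+\delta_i)/3$, so that $\delta_i=1/2,\,0,\,-1/4$ for $b_i=2,3,4$. Up to $o(1)$, the sum of $3^{-|I|}$ is $m/2$ over all $I$, is $3/4$ over those containing a given index, and is $(3/4)3^{-d}$ over those containing two given indices at cyclic distance $d$. So for one cluster of size 4, and for two clusters of size 2 at distance $d$, the sum in (\ref{eq:cyclic}) is respectively
\[\frac q2-\frac3{16}+o(1)\qquad\text{and}\qquad\frac{q+1}2+\frac34+\frac3{16}\,3^{-d}+o(1).\]
The second option with $d=1$ beats all others by a positive constant. After multiplication by $g(n)$, this outweighs the $O(n)$ remaining paths. So $G$ has the same cyclic sequence of cluster sizes as $\Gamma_n$.

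Finally, suppose that a cluster spans $k\ge1$ edges. Deleting them destroys at most $k+1$ induced paths and creates at least $4k$, contradicting extremality. Hence $G=\Gamma_n$. For $n=3m$, the number of induced paths in $\Gamma_n$ is
\[m\sum_{j=2}^{m-1}3^j+18m=\frac m2(3^m+27),\]
which completes the proof.
\qed

\section{Concluding remarks}

For $n\equiv1\pmod3$, the graph with the most induced cycles has one cluster of size 4 \cite{MS}. Theorem \ref{th:paths} shows that induced paths and induced cycles have different extremal graphs for these $n$.

Theorem \ref{th:limit} does not evaluate the leading constant, and Theorem \ref{th:main} does not identify the bounded part of an extremal graph or the edges inside its clusters. These are known for $H=K_3$ by \cite{MS} and for $H=K_2$ by Theorem \ref{th:paths}. For the claw, the results above give $\sigma_{K_{1,3}}(n)=\Theta(n3^{n/3})$ and leave the following open:

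\begin{question}
What is the limit of $\sigma_{K_{1,3}}(n)/(n3^{n/3})$ in each residue class modulo 3?
\end{question}

\end{document}
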